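\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}

\title[Birational automorphisms of irregular varieties]
{A short proof of a small bound for birational automorphism groups of
irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 14J50, 14E07, 14K12}

\begin{document}

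\begin{abstract}
D.-Q. Zhang proved that $|\Bir(X)| \le d_n V^{10}$ for an $n$-fold $X$ of
general type and volume $V$, under smoothness and simplicity conditions on
its Albanese map. We give a short proof which uses only the Gauss map, two
textbook facts on finite groups and a count of involutions. It needs no
smoothness condition, and yields
$|\Bir(X)| \le 3^6 (2n(n+1))^8 \, V^8$.
\end{abstract}

\maketitle

\section{\bf Introduction}

All varieties are complex. A variety $X$ of general type has a finite
birational automorphism group, and one would like to bound its order by the
volume $V = V(X)$. The bound is $42V$ for curves (Hurwitz) and $42^2V$ for
surfaces (Xiao \cite{Xi94}, \cite{Xi95}). In higher dimension, Szab\'o
\cite{Sz} obtained a polynomial bound of large degree for Gorenstein minimal
varieties.

For a class of irregular $n$-folds, Zhang \cite[Theorem 1.2]{Zh} obtained a
bound $d_nV^{10}$, whose degree does not depend on $n$. His proof combines
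estimates of Betti numbers, the Lefschetz fixed point formula, Jordan's
theorem, Xiao's bound for abelian subgroups \cite{Xi96} and, following
\cite{HS} and \cite{Sz}, the classification of finite simple groups. Later
Hacon, McKernan and Xu \cite{HMX} proved a linear bound for every variety of
general type. Their theorem implies Zhang's, but it rests on the minimal
model program, deformation invariance of log plurigenera and a descending
chain condition for volumes, and its constant is not explicit.

The purpose of this note is to prove Zhang's theorem without any of these
tools, in the following stronger form.

\begin{thm}\label{Th1}
Let $X$ be a smooth projective $n$-fold of general type, with volume $V$,
Albanese variety $A$ and $G = \Bir(X)$. Suppose that
\begin{itemize}
\item[(a)] $\alb_X$ is generically finite onto its image $W$, and $W$ is of
general type;
\item[(b)] $A$ is simple, or every $g \in G$ acts on $A$ either as a
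translation or with a non-empty finite fixed locus.
\end{itemize}
Then, with $d_n = 3^6(2n(n+1))^8$,
$$|G| \le d_n V^8 \le d_n V^{10}.$$
\end{thm}

In \cite{Zh} it is assumed in addition that $W$ is smooth and that
$n \ge 3$.

Here is the proof in outline. Let $q = \dim A$, and let $H \le G$ consist of
the elements which act on $A$ as translations. The Gauss map of $W$ is
$H$-invariant and is given by canonical forms. Computing its degree gives
$$q\,|H| \le n(n+1)\,V \qquad \text{(Proposition \ref{geom})}.$$
By (b), no non-trivial element of $G/H$ has the eigenvalue $1$ on
$H_1(A,\QQ)$. This property alone gives
$$|G/H| \le 3^6 (2q)^8 \qquad \text{(Proposition \ref{group})}.$$
The theorem follows by multiplying. The saving over \cite{Zh} comes from
bounding $G/H$ purely as a group of rational matrices. Fixed points on $W$
are never considered, which is also why $W$ may be singular.

Zhang's paper has a companion result for threefolds which fail condition
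(a), namely \cite[Theorem 1.1]{Zh}. We include a proof, so that both of his
bounds are covered. It is independent of the rest of the note.

\begin{thm}\label{Th2}
Let $X$ be a smooth projective threefold of general type with $q(X) \ge 4$.
If $\kappa(\alb_X(X)) < 3$, and in particular if $\dim \alb_X(X) < 3$, then
$|\Bir(X)| \le \frac13 \cdot 42^3 \, V(X)$.
\end{thm}

\begin{rem}\label{credit}
(1) The separation of translations from linear parts is taken from
\cite{Zh}. So are the observations that the abelian subgroups of $G/H$ are
cyclic and that their orders are controlled by Euler's function; see
\cite[Lemma 5.4]{Zh}. Lemma \ref{Gauss} is due to Griffiths and Harris
\cite{GH79}, and \cite[Lemma 6.1]{Zh} uses it to bound $\deg(\alb_X)$.
Lemma \ref{BF} is a variant of the involution count of Brauer and Fowler
\cite{BF}. Both lemmas are proved in full below.

(2) For Theorem \ref{Th2} we claim no new method. We follow Zhang's
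argument and Kawamata's appendix to \cite{Zh}, with one shortcut: a uniform
version of weak positivity makes Fujita's approximation unnecessary.
\end{rem}

\begin{setup}\label{notation} {\bf Terminology and Notation.}
For a smooth projective $n$-fold $X$ we write $P_m(X) = h^0(X, mK_X)$ and
$V(X) = \limsup_m n!\,P_m(X)/m^n$. A singular variety is of general type if
a resolution is.

Put $A = \Alb(X)$, $a = \alb_X$, $W = a(X)$, $q = \dim A$ and $G = \Bir(X)$.
For $g \in G$, the rational map $a \circ g : X \dashrightarrow A$ is a
morphism. The universal property therefore gives a unique automorphism $g_A$
of the variety $A$ with $a \circ g = g_A \circ a$, and $g_A(W) = W$. Write
$g_A(x) = g_0(x) + t_g$, where $g_0$ is a group automorphism. Letting $g_0$
act on homology defines a homomorphism
$$\rho : G \longrightarrow \GL(H_1(A,\QQ)) \cong \GL_{2q}(\QQ).$$
Its kernel $H$ consists of the $g$ for which $g_A$ is a translation,
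possibly the identity.

An {\it involution} is an element of order $2$. A {\it Z-group} is a finite
group whose Sylow subgroups are all cyclic. We write $C_Q(x)$ for the
centralizer of $x$ in $Q$, and $\varphi$ for Euler's function.
\end{setup}

\section{\bf Preliminary results}

The proof of Theorem \ref{Th1} quotes the following classical facts.

\begin{itemize}
\item[(F1)] A variety of general type has a finite birational automorphism
group (Matsumura \cite{Ma}).
\item[(F2)] An irreducible $n$-fold spanning $\PP^{h-1}$ has degree at least
$h-n$ (\cite[page 173]{GH}).
\item[(F3)] A finite $p$-group whose abelian subgroups are all cyclic is
either cyclic or a generalized quaternion $2$-group. In the second case its
centre has order $2$ (\cite[Chapter 5, Theorems 4.3 and 4.10]{Go}).
\item[(F4)] If $S$ is a Z-group, then $[S,S]$ and $S/[S,S]$ are cyclic
(\cite[Theorem 9.4.3]{Ha}).
\end{itemize}

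We need one lemma from geometry and one from group theory. In the first,
tangent spaces of $A$ are identified with $\Lie A$ by translation.

\begin{lem}\label{Gauss}
Let $W$ be an $n$-dimensional subvariety of general type of an abelian
variety $A$. Then the Gauss map
$$\gamma : W_{\rm reg} \longrightarrow \Gr(n, \Lie A) \subset
\PP(\textstyle\bigwedge^n \Lie A), \qquad w \mapsto T_wW,$$
is generically finite onto its image.
\end{lem}

\begin{proof}
Suppose not. Then each $w \in W_{\rm reg}$ lies on an irreducible curve
along which $\gamma$ is constant. Let $C$ be the smooth projective model of
this curve, and let $B \ne 0$ be the image of $\Jac(C) \to A$. A holomorphic
$1$-form on $A$ which kills $T_wW$ pulls back to zero on $C$, hence on
$\Jac(C)$, hence on $B$. So $\Lie B \subset T_wW$.

There are only countably many abelian subvarieties $B$ of $A$, and for each
of them the condition $\Lie B \subset T_wW$ is Zariski closed in $w$. Hence
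a single $B \ne 0$ satisfies it for all $w \in W_{\rm reg}$. Integrating the
vector fields in $\Lie B$, we see that for small $b \in B$ the irreducible
varieties $W$ and $b + W$ share an open piece, and so coincide. Thus the
infinite group $B$ acts faithfully on $W$, contrary to (F1).
\end{proof}

\begin{lem}\label{BF}
Let $Q$ be a finite group of even order. Suppose that $|C_Q(x)| \le c$
whenever $x$ is an involution, and whenever $|C_Q(x)|$ is odd. Then
$|Q| \le 2c^3$.
\end{lem}

\begin{proof}
Let $t$ be the number of involutions. The conjugacy class of any one of them
has at least $|Q|/c$ elements, so $|Q| \le ct$. We count the $t^2$ ordered
pairs $(u,v)$ of involutions according to the parity of $|C_Q(x)|$, where
$x = uv$. Note that $uxu^{-1} = x^{-1}$.

Suppose that $|C_Q(x)|$ is odd. The pair is determined by $x$ and $u$, and
the elements inverting $x$ form a coset of $C_Q(x)$. So there are at most
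$c|Q| \le c^2t$ such pairs.

Suppose that $|C_Q(x)|$ is even. Then $C_Q(x)$ contains an odd number of
involutions. Conjugation by $u$ permutes them, and so fixes one of them, say
$z$. This $z$ commutes with $u$ and $x$, hence with $v$. There are $t$
choices for $u$, then at most $c$ for $z \in C_Q(u)$, then at most $c$ for
$v \in C_Q(z)$. So again there are at most $c^2t$ such pairs.

Thus $t^2 \le 2c^2t$, and $|Q| \le ct \le 2c^3$.
\end{proof}

\section{\bf Bound of the irregularity and of the translations}

This section bounds $q$ and $|H|$ at the same time. The notation is that of
\ref{notation}.

\begin{prop}\label{geom}
If $X$ satisfies condition {\rm (a)} of Theorem \ref{Th1}, then $V \ge 1$
and $q\,|H| \le n(n+1)V$.
\end{prop}

\begin{proof}
By Lemma \ref{Gauss}, the rational map $\psi = \gamma \circ a$ is
generically finite. Let $Z$ be the closure of its image, let
$\delta = \deg Z$, and let $\PP^{h-1}$ be the linear span of $Z$. We show
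that $\delta|H| \le V$ and that $q \le n(n+1)\delta$. These two inequalities
give the proposition.

The Pl\"ucker coordinates of $\psi$ are the $n$-forms
$a^*(dz_{i_1} \wedge \dots \wedge dz_{i_n})$, where $z_1, \dots, z_q$ are
linear coordinates on $\Lie A$. So $\psi$ is defined by a subsystem of
$|K_X|$. On a blow-up of $X$, the moving part $L$ of this subsystem is free,
and
$$V \ge L^n = \delta \deg \psi .$$
Translations preserving $W$ do not change $\gamma$, so $\psi \circ g = \psi$
for $g \in H$. Thus $H$ is a group of automorphisms of the field extension
$\CC(X)/\CC(Z)$, and $|H| \le \deg \psi$. Hence $\delta|H| \le V$.

Next choose $w_1, \dots, w_h \in W_{\rm reg}$ whose images under $\gamma$
span $\PP^{h-1}$, and put $E = \sum_i T_{w_i}W \subset \Lie A$. Then
$\gamma(w) \in \PP(\bigwedge^n E)$, that is $T_wW \subset E$, for every
$w \in W_{\rm reg}$. A holomorphic $1$-form on $A$ which kills $E$ therefore
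pulls back to zero on $X$. Since $a^*$ is injective on $1$-forms,
$E = \Lie A$. By (F2),
$$q = \dim E \le nh \le n(\delta + n) \le n(n+1)\delta . \qedhere$$
\end{proof}

\section{\bf Fixed-point-free groups; the proof of Theorem \ref{Th1}}

It remains to bound $G/H$, and this requires no geometry.

\begin{prop}\label{group}
Let $\Gamma \le \GL_N(\QQ)$ be a finite group in which no element other than
the identity has the eigenvalue $1$. Then $|\Gamma| \le 3^6N^8$.
\end{prop}

\begin{proof}
Put $M = (27N^4/2)^{1/3}$. We must show that $|\Gamma| \le 4M^6$.

\smallskip\noindent
{\it Step 1. Every abelian subgroup of $\Gamma$ is cyclic of order at most
$M$.}

Such a subgroup has a common eigenvector in $\CC^N$, and by hypothesis the
corresponding character is injective. So the subgroup is cyclic, say of
order $m$, and a generator has a primitive $m$-th root of unity as an
eigenvalue. Its characteristic polynomial is rational, so
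$\varphi(m) \le N$. Since $p^3 \le (p-1)^4$ for primes $p \ge 5$,
$$\frac{m^3}{\varphi(m)^4} \le \prod_{p \mid m} \frac{p^3}{(p-1)^4}
\le 8 \cdot \frac{27}{16} = \frac{27}{2}.$$
Hence $m \le M$.

\smallskip\noindent
{\it Step 2. Every Z-subgroup $S$ of $\Gamma$ has order at most $M^2$.}

By (F4), each of $[S,S]$ and $S/[S,S]$ is generated by (the image of) a
single element of $\Gamma$. Apply Step 1 to these two elements.

\smallskip\noindent
{\it Step 3. Conclusion.}

By Step 1 and (F3), a subgroup of $\Gamma$ is a Z-group unless its Sylow
$2$-subgroups are generalized quaternion. By Step 2 we may assume that
$\Gamma$ is not a Z-group, so $8$ divides $|\Gamma|$. An involution of
$\Gamma$ has all its eigenvalues equal to $-1$. So $-1 \in \Gamma$, and it
is the only involution. We check that the group $Q = \Gamma/\{\pm 1\}$,
which has even order, satisfies the hypothesis of Lemma \ref{BF} with
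$c = M^2$.

If $|C_Q(x)|$ is odd, then the preimage of $C_Q(x)$ in $\Gamma$ has Sylow
$2$-subgroups of order $2$. So it is a Z-group, and $|C_Q(x)| \le M^2$.

If $x \in Q$ is an involution, then it lifts to an element $j \in \Gamma$ of
order $4$. The Sylow $2$-subgroups of $C_\Gamma(j)$ have $j$ in their
centre, so they are not generalized quaternion, and $C_\Gamma(j)$ is a
Z-group. The preimage of $C_Q(x)$ is
$\{g \in \Gamma \mid gjg^{-1} = \pm j\}$, in which $C_\Gamma(j)$ has index
at most $2$. Hence $|C_Q(x)| \le |C_\Gamma(j)| \le M^2$.

Lemma \ref{BF} now gives $|\Gamma| = 2|Q| \le 4M^6$.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{Th1}.}
The group $G$ is finite by (F1). Let $g \in G \setminus H$, so that
$g_0 \ne 1$. If $A$ is simple, the non-zero endomorphism $g_0 - 1$ has
finite kernel. In the other case of (b), the fixed locus of $g_A$ is
non-empty and finite. It is a coset of $\Ker(g_0 - 1)$, so this kernel is
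finite again. In both cases $g_0 - 1$ is an isogeny, and $\rho(g) - 1$ is
invertible.

So Proposition \ref{group} applies to $\rho(G) \cong G/H$ with $N = 2q$.
Together with Proposition \ref{geom}, it gives
$$|G| \le 3^6 (2q)^8 \, |H| \le 3^6 (2q\,|H|)^8
\le 3^6 (2n(n+1))^8 \, V^8 .$$
Finally $V^8 \le V^{10}$, because $V \ge 1$. \qed
\end{setup}

\begin{rem}
The exponent can be lowered at the price of a deeper citation. The group
$\Gamma$ of Proposition \ref{group} is a Frobenius complement, so by
Zassenhaus's classification \cite[Theorems 18.2 and 18.6]{Pa} it has a
Z-subgroup of index at most $240$. Use this in place of Step 3, and use
$m = O_\varepsilon(\varphi(m)^{1+\varepsilon})$ in Step 1. The bound in
Theorem \ref{Th1} then becomes $d_{n,\varepsilon}V^{2+\varepsilon}$ for
every $\varepsilon > 0$. Lemma \ref{BF} is what allows the proof above to
avoid that classification.
\end{rem}

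\section{\bf Fibred threefolds; the proof of Theorem \ref{Th2}}

This section quotes three more results, none of which was used above.

\begin{itemize}
\item[(F5)] Let $W$ be a subvariety of an abelian variety $A$, and let $B$
be the identity component of $\{b \in A \mid b + W = W\}$. Then $W/B$ has
dimension $\kappa(W)$, and is either a point or of general type (Ueno
\cite[Theorem 10.9]{Ue}).
\item[(F6)] If $S$ is a curve or a surface of general type, then
$|\Bir(S)| \le 42^{\dim S}\,V(S)$ (Hurwitz; Xiao \cite{Xi94}, \cite{Xi95}).
\item[(F7)] Let $f : X \to Y$ be a surjective morphism of smooth projective
varieties with connected fibres. There is a divisor $D$ on $Y$ such that,
for all $m \ge 1$, the sheaf $f_*\OO_X(mK_{X/Y}) \otimes \OO_Y(D)$ is
generically generated by global sections (Deng \cite[Theorem 2.11]{De} with
trivial twisting bundle, based on work of Berndtsson and P\u{a}un; see also
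\cite[Theorem 1.6]{Fu}).
\end{itemize}

The next lemma is Kawamata's product formula from the appendix to \cite{Zh}.

\begin{lem}\label{product}
Let $f : X \to Y$ be as in {\rm (F7)}, with $\dim X = n$ and $\dim Y = k$.
If $Y$ and a very general fibre $F$ are of general type, then
$V(X) \ge \binom{n}{k} V(Y)V(F)$.
\end{lem}

\begin{proof}
The sheaf in (F7) has rank $P_m(F)$, so it contains
$\OO_Y^{\oplus P_m(F)}$. Twisting by $mK_Y - D$ and taking sections gives
$$P_m(X) \ge P_m(F) \, h^0(Y, mK_Y - D).$$
As $m \to \infty$, the two factors are asymptotic to $V(F)m^{n-k}/(n-k)!$
and $V(Y)m^k/k!$ respectively, since $K_F$ and $K_Y$ are big and $D$ is
fixed.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{Th2}.}
Use the notation of \ref{notation}, and let $B$ be as in (F5). The variety
$W$ generates $A$ and $\dim W \le 3 < q$, so $W$ is not a translate of $B$.
Hence $W/B$ is of general type, of dimension $1$ or $2$.

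Each $g_A$ preserves $W$, so each $g_0$ preserves $B$, and $G$ acts on
$W/B$. Thus $G$ preserves the subfield $\CC(W/B)$ of $\CC(X)$, and also its
algebraic closure in $\CC(X)$. Let $Y$ be a smooth projective model of this
closure. After blowing up $X$, we have a morphism $f : X \to Y$ with
connected fibres. The base $Y$ is of general type because it is generically
finite over $W/B$. A very general fibre $F$ is of general type because $X$
is.

The kernel of $G \to \Bir(Y)$ is a finite group acting faithfully on the
generic fibre of $f$, so it embeds in $\Bir(F)$. Since
$\{\dim Y, \dim F\} = \{1,2\}$, (F6) and Lemma \ref{product} give
$$|G| \le |\Bir(Y)|\,|\Bir(F)| \le 42^3 \, V(Y)V(F)
\le \tfrac13 \cdot 42^3 \, V(X).$$
This proves Theorem \ref{Th2}. \qed
\end{setup}

\end{document}
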